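\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\FPdim}{{\rm FPdim}}
\newcommand{\FSexp}{{\rm FSexp}}
\newcommand{\ot}{\otimes}
\newcommand{\B}{{\mathcal B}}
\newcommand{\oB}{{\overline{\mathcal B}}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hGa}{\widehat{\Gamma}}
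\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}

\begin{document}

\title[Fields and levels of premodular categories]
{Fields and levels of premodular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Bruillard's conjecture that the dimensions in a premodular
category whose twist has order $N$ lie in $\Z[\zeta_{2N}]$. More
precisely, we attach to every premodular category a projective
congruence representation, show that its level $L$ is $N$ or $2N$,
and show that the $S$- and $T$-matrices generate the field
$\Q(\zeta_L)$. For super-modular categories we identify $L$ with the
Frobenius-Schur exponent, and compute the $2N$-th power of the twist
of any minimal modular extension.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine the number field generated
by the $S$- and $T$-matrices of a premodular category $\B$. Let $N$
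be the order of $T$, and put $\zeta_m:=e^{2\pi i/m}$. For modular
$\B$, Ng and Schauenburg \cite{NS2} proved that this field is
$\Q(\zeta_N)$, and that the associated projective representation of
$\SL_2(\Z)$ has a congruence kernel of level $N$. For degenerate
$\B$, even the dimensions of objects may lie outside $\Q(\zeta_N)$,
and Bruillard conjectured that they always lie in $\Z[\zeta_{2N}]$
\cite[Conjecture 3.5]{Br}. Schopieray \cite{Sc} proved the conjecture
when the M\"uger center of $\B$ is Tannakian, and recorded the other
case as open. We prove it in general, without any unitarity
assumption, by extending both statements of Ng and Schauenburg to
all premodular categories (Theorem \ref{main}).

The difficulty is that in the presence of a transparent object of
twist $-1$, only the theta subgroup of $\SL_2(\Z)$ acts. This group
has two cusps, and $N$ describes only one of them. For a
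super-modular category with a minimal modular extension $\M$,
Bonderson, Rowell, Wang and Zhang \cite{BRWZ} showed that the kernel
of this action is a congruence subgroup. The level obtained in this
way is bounded in terms of the twists of $\M$, which describe the
second cusp. We show that, because of the congruence property, the
first cusp controls the second. In particular, every simple object
$Y$ of $\M$ outside $\B$ satisfies
$\theta_Y^{2N}=\xi^{2N(N-1)}$, where $\xi$ is the multiplicative
central charge, and the twist of $\M$ has order dividing $8N$
(Theorem \ref{odd}). The bounds $2N$ and $8N$ are attained for every
even $N\ge 4$. Our main tool is the formula expressing Galois
conjugation of the $S$-matrix through the modular group, which goes
back to Coste and Gannon \cite{CG} and Bantay \cite{Ba}, and was
proved for all modular categories by Dong, Lin and Ng \cite{DLN}.

Section 2 collects the known facts that we use, together with an
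elementary statement about normal subgroups of the theta group. In
Section 3 we construct the representation attached to a premodular
category and prove the conjecture. Section 4 is devoted to
super-modular categories, their minimal modular extensions, and their
Frobenius-Schur exponents.

\section{Modular categories and congruence subgroups}

All categories are over $\mathbb C$. General references for this
section are \cite{EGNO} and \cite{Mu2}.

\subsection{Premodular categories.}
A {\it premodular category} is a braided fusion category $\B$ with a
spherical structure. Let $K(\B)$ be its complexified Grothendieck
ring. It has a basis $\Irr(\B)$ of simple objects, and rationality of
vectors, subspaces and operators always refers to this basis. The
dimensions $d_X=d_{X^*}$ of simple objects are non-zero real
algebraic integers, and the twists $\theta_X$ are roots of unity. We
regard $T:={\rm diag}(\theta_X)$ and the symmetric matrix $S$ with
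entries
\begin{equation}\label{bal}
S_{XY}:={\rm Tr}(c_{Y,X^*}c_{X^*,Y})=
\theta_X^{-1}\theta_Y^{-1}\sum_Z N_{X^*Y}^Z\theta_Zd_Z
\end{equation}
as operators on $K(\B)$. Their entries are algebraic integers. When
several categories are present, we write $S_\B$, $T_\B$.

For $Y\in\Irr(\B)$, the partial trace of the double braiding of $X^*$
with $Y$ acts on $Y$ by the scalar $\varphi_Y(X):=S_{XY}/d_Y$, and
$\varphi_Y$ is a character of $K(\B)$. For $x\in K(\B)$, let $\Phi_x$
be the diagonal operator $Y\mapsto \varphi_Y(x)Y$. For a fusion
subcategory $\D\subseteq\B$, let $\D'$ be its centralizer, and put
$$
R_\D:=\sum_{X\in\Irr(\D)}d_XX,\qquad
\dim\D:=\sum_{X\in\Irr(\D)}d_X^2.
$$
Then $XR_\D=d_XR_\D$ for $X\in\D$, and $Sx=\Phi_x(R_\B)$. By
\cite[Section 2]{Mu2},
\begin{equation}\label{orth}
\varphi_Y(R_\D)=
\begin{cases}\dim\D,&Y\in\D',\\ 0,&Y\notin\D'.\end{cases}
\end{equation}

Let $V,Y$ be simple, and let $Z$ be a simple summand of $V\ot Y$.
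Naturality of the braiding and the balancing axiom give
\begin{align}
\varphi_Z(X)&=\varphi_Y(X)&&\text{if $V$ centralizes $X$},\label{phi}\\
\theta_Z&=\theta_V\theta_Y&&\text{if $V$ centralizes $Y$}.\label{tw}
\end{align}
If $\E$ is a symmetric premodular category and $V\in\Irr(\E)$, then
(\ref{tw}) applied to ${\bf 1}\subseteq V\ot V^*$ gives
$\theta_V=\pm1$. Also $d_V\in\Z$, by Deligne's description of
symmetric fusion categories (see \cite[Section 9.9]{EGNO}). Thus
$R_\E$ is a rational vector.

\subsection{Modular categories.}\label{modcat}
A premodular category $\M$ is {\it modular} if $S$ is invertible. In
this case the characters $\varphi_Y$ separate the elements of
$K(\M)$, and every fusion subcategory satisfies $\D''=\D$ and
$\dim\D\cdot\dim\D'=\dim\M$ \cite[Theorem 3.2]{Mu2}. The
{\it multiplicative central charge}
$$
\xi:=\frac{1}{\sqrt{\dim\M}}\sum_{X\in\Irr(\M)}d_X^2\theta_X
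$$
is a root of unity. We write $\xi=e^{2\pi ic/8}$ with $c\in\Q/8\Z$.

For any premodular $\B$, the Drinfeld center $\cZ(\B)$ is modular, of
dimension $(\dim\B)^2$, and has $\xi=1$ \cite{Mu1}. It contains $\B$,
as well as the category $\oB$ obtained from $\B$ by inverting the
braiding and the twist. These two subcategories are the centralizers
of each other, and their intersection is the M\"uger center of $\B$.

\subsection{The congruence theorem.}
Let $\hZ=\prod_p\Z_p$. For $x\in\hZ$ and $a\in\hZ^\times$, put
$$
u(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
l(x):=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
h(a):=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}.
$$
Let $\fs:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
and $\ft:=u(1)$. We have
\begin{equation}\label{conj}
\fs u(x)\fs^{-1}=l(-x),\qquad h(a)u(x)h(a)^{-1}=u(a^2x).
\end{equation}
Denote by $\Gamma(m)\subseteq\SL_2(\Z)$ and
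$\hGa(m)\subseteq\SL_2(\hZ)$ the kernels of reduction modulo $m$; the
first is dense in the second. If $\lambda$ is a root of unity, then
$\lambda^x$ makes sense for $x\in\hZ$. For
$\sigma\in\Gal(\overline\Q/\Q)$, define $a_\sigma\in\hZ^\times$ by
$\sigma(\lambda)=\lambda^{a_\sigma}$ for all such $\lambda$. Every
unit of $\hZ$ arises in this way.

\begin{theorem}\label{dln} {\rm (\cite{NS2}, \cite[Theorem II]{DLN})}
Let $\M$ be modular, and let $\gamma$ be a cube root of $\xi$. Put
$s:=S/\sqrt{\dim\M}$ and $t:=T/\gamma$, and let $n$ be the order of
$t$.

(i) The assignment $\fs\mapsto s$, $\ft\mapsto t$ defines a
representation of $\SL_2(\Z/n\Z)$ by matrices over $\Q(\zeta_n)$, and
hence a continuous representation $\rho$ of $\SL_2(\hZ)$ on $K(\M)$.

(ii) For every $\sigma\in\Gal(\overline\Q/\Q)$, one has
$\rho(h(a_\sigma))=\sigma(s)s^{-1}$. \qed
\end{theorem}

In \cite{DLN}, part (ii) is written as
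$\sigma(s)s^{-1}=t^ast^bst^as^{-1}$, where $a\equiv a_\sigma$ and
$ab\equiv1$ modulo $n$. The same word in $\fs,\ft$ equals
${\rm diag}(a,b)$ modulo $n$.

\subsection{Normal subgroups of the theta group.}
For $e\in\{1,2\}$, let $G_e$ be the group generated by $\fs$ and
$\ft^e$. Thus $G_1=\SL_2(\Z)$, and $G_2$ is the {\it theta group},
which consists of the matrices in $\SL_2(\Z)$ congruent to $1$ or
$\fs$ modulo $2$. Let $\hG_e$ be the closure of $G_e$ in
$\SL_2(\hZ)$. It contains $\hGa(e)$, and in particular all the
$h(a)$.

We will use the Gauss decomposition in $\SL_2(\hZ)$:
\begin{equation}\label{gauss}
\begin{pmatrix}a&b\\ b'&*\end{pmatrix}=l(b'/a)\,h(a)\,u(b/a),
\qquad a\in\hZ^\times.
\end{equation}
Applying it to $u(x)l(y)$, we get the familiar identity
\begin{equation}\label{key}
l(-y)\,u(x)\,l(y)=l(-xy^2/a)\,h(a)\,u(x/a),
\end{equation}
valid whenever $a:=1+xy$ is a unit.

\begin{proposition}\label{group}
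(i) The group $\hGa(m)$ is generated by the elements $u(x),l(x)$ with
$x\in m\hZ$, and the elements $h(a)$ with $a\equiv1\pmod m$.

(ii) Let $N$ be a positive multiple of $e$. A closed normal subgroup
$H$ of $\hG_e$ which contains $\ft^N$ contains $u(N\hZ)$, $l(N\hZ)$
and $\hGa(eN)$.
\end{proposition}

\begin{proof}
(i) Let $g\in\hGa(m)$ have first column $(a,b')$. Define $x\in\hZ$ by
$x_p=0$ if $a_p$ is a unit, and $x_p=1$ otherwise. In the second case
$p\nmid m$ and $b'_p$ is a unit. So $x\in m\hZ$, and the upper left
entry $a+xb'$ of $u(x)g$ is a unit. Now apply (\ref{gauss}) to
$u(x)g$.

(ii) Since $H$ is closed, it contains $u(N\hZ)$, and by (\ref{conj})
it contains $l(N\hZ)$. Let $a\equiv 1\pmod{eN}$ be a unit, and write
$a=1+xe$ with $x\in N\hZ$. Take $y=e$ in (\ref{key}). The left hand
side lies in $H$, because $l(e)\in\hG_e$. So do the first and the
last factor on the right. Hence $h(a)\in H$, and the claim follows
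from (i).
\end{proof}

\section{The level of a premodular category}

\subsection{The space $U(\B)$.}
Let $\B$ be a premodular category with M\"uger center $\E$. Let $N$
be the order of $T$, and let $e\in\{1,2\}$ be the order of the twist
of $\E$. Thus $e$ divides $N$.

\begin{definition}
$U(\B)$ is the ideal of $K(\B)$ generated by the idempotent
$R_\E/\dim\E$.
\end{definition}

This is a rational subspace. It is spanned by the vectors $R_\E X$,
$X\in\Irr(\B)$, which are non-zero since their dimensions are
non-zero. By (\ref{tw}),
\begin{equation}\label{Tx}
T^x(R_\E X)=\theta_X^x\,R_\E X,\qquad x\in e\hZ.
\end{equation}
By (\ref{phi}), the operators $\Phi_x$ commute with multiplication by
$R_\E$. As $R_\B\in U(\B)$, it follows that $Sx=\Phi_x(R_\B)$ lies in
$U(\B)$ for every $x\in K(\B)$. So $S$ and $T^e$ preserve $U(\B)$.
Moreover, $S$ is determined by its restriction to $U(\B)$, since
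(\ref{orth}) gives
\begin{equation}\label{factor}
S(R_\E x)=\dim\E\cdot Sx,\qquad x\in K(\B).
\end{equation}

\begin{proposition}\label{inv}
Let $\M$ be modular, let $\E\subseteq\M$ be a symmetric fusion
subcategory, and let $\D:=\E'$. Then the M\"uger center of $\D$ is
$\E$, and $S_\M$ coincides with $S_\D$ on $U(\D)$.
\end{proposition}

\begin{proof}
We have $\D'=\E\subseteq\D$, which gives the first claim. If
$x\in U(\D)$ and $Y\notin\D$ is simple, then $\varphi_Y(x)=0$ by
(\ref{orth}). Hence $\Phi_x(R_\M)=\Phi_x(R_\D)$.
\end{proof}

\subsection{Passing to the center.}\label{center}
A given $\B$ need not be of the form $\E'$ inside a modular category.
We therefore take $\M:=\cZ(\B)$, and let $\D$ be the fusion
subcategory generated by $\B$ and $\oB$. Then $\D'=\oB\cap\B=\E$, so
$\D=\E'$. Multiplication in $K(\M)$ defines a rational linear map
$$
\mu: U(\B)\ot U(\oB)\to U(\D).
$$

\begin{proposition}\label{mult}
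The map $\mu$ is injective, and
$$
\mu\circ(S_\B\ot S_\oB)=\dim\E\cdot S_\M\circ\mu,\qquad
\mu\circ(T_\B^e\ot T_\oB^e)=T_\M^e\circ\mu.
$$
\end{proposition}

\begin{proof}
Let $\tau:K(\M)\to\mathbb C$ be the coefficient of ${\bf 1}$, and let
$x\in U(\B)$, $y\in U(\oB)$. Only the simple objects of
$\B\cap\oB=\E$ contribute to $\tau(xy)$. The coefficient of
$V\in\Irr(\E)$ in $x$ is $\tau(xV^*)=d_V\tau(x)$, and similarly for
$y$. Hence $\tau(xy)=\dim\E\cdot\tau(x)\tau(y)$, and therefore
$$
\tau\bigl(\mu(x_1\ot y_1)\,\mu(x_2\ot y_2)\bigr)=
\dim\E\cdot\tau(x_1x_2)\,\tau(y_1y_2).
$$
The form $\tau(x_1x_2)$ is nondegenerate on $K(\B)$, and so also on
the ideal $U(\B)$, which is generated by an idempotent. The same
holds for $\oB$. Thus $\mu$ is injective.

The formula for $T$ follows from (\ref{tw}). To prove the formula for
$S$, we first note that
\begin{equation}\label{RR}
R_\B R_\oB=\dim\E\cdot R_\D.
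\end{equation}
Indeed, by (\ref{orth}), on either side the characters $\varphi_Z$
take a constant non-zero value for $Z\in\E$ and vanish for
$Z\notin\E$. So the two sides are proportional, and $\tau$ takes the
value $\dim\E$ on both.

If $Z$ is a simple summand of $X\ot Y$, with $X\in\Irr(\B)$ and
$Y\in\Irr(\oB)$, then $\varphi_Z(xy)=\varphi_X(x)\varphi_Y(y)$ by
(\ref{phi}). Using (\ref{RR}) and Proposition \ref{inv}, we obtain
$$
(S_\B x)(S_\oB y)=\Phi_{xy}(R_\B R_\oB)=
\dim\E\cdot S_\D(xy)=\dim\E\cdot S_\M(xy).
$$
\end{proof}

\subsection{The projective representation.}\label{projrep}
Apply Theorem \ref{dln} to $\M=\cZ(\B)$ with $\gamma=1$, so that
$s=S_\M/\dim\B$ and $t=T_\M$. Since $\rho$ has open kernel,
$\rho(\hG_e)=\rho(G_e)$. By Proposition \ref{mult}, the map $\mu$
identifies $U(\B)\ot U(\oB)$ with a $\hG_e$-stable rational subspace
of $K(\M)$, on which
\begin{equation}\label{pure}
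s=\frac{S_\B\ot S_\oB}{\dim\B\cdot\dim\E},\qquad
t^e=T_\B^e\ot T_\oB^e.
\end{equation}
In particular, $S_\B$ is invertible on $U(\B)$. It also follows that
each $g\in\hG_e$ acts on this subspace by an operator of the form
$A_g\ot \overline A_g$. The invertible operator $A_g$ is unique up to
a scalar, and we denote its class by $\rho_\B(g)$.

\begin{proposition}\label{proj}
(i) $\rho_\B:\hG_e\to\PGL(U(\B))$ is a homomorphism with open kernel,
which sends $\fs$ to $S$ and $u(x)$ to $T^x$ for $x\in e\hZ$.

(ii) An element $\sigma\in\Gal(\overline\Q/\Q)$ fixes all entries of
$S=S_\B$ if and only if $\rho_\B(h(a_\sigma))=1$.
\end{proposition}

\begin{proof}
Part (i) follows from the construction. Since $\mu$ is rational, we
may apply $\sigma$ to the first equation in (\ref{pure}). Then
Theorem \ref{dln}(ii) shows that $\rho_\B(h(a_\sigma))$ is the class
of the operator $\sigma(S)\circ(S|_{U(\B)})^{-1}$. This class is
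trivial if and only if $\sigma(S)=\lambda S$ on $U(\B)$ for some
scalar $\lambda$. By (\ref{factor}) and the rationality of $R_\E$,
such an equality extends to all of $K(\B)$, and then $\lambda=1$
because $S_{{\bf 1}{\bf 1}}=1$.
\end{proof}

\subsection{The level and the field.}
By Proposition \ref{proj}(i), the kernel of $\rho_\B$ in $G_e$ is a
congruence subgroup.

\begin{definition}
The {\it level} $L$ of $\B$ is the least positive integer $m$ such
that $\Gamma(m)$, or equivalently $\hGa(m)$, is contained in the
kernel of $\rho_\B$.
\end{definition}

We can now prove our main result. Part (iii) is Bruillard's
conjecture.

\begin{theorem}\label{main}
Let $\B$ be a premodular category whose twist has order $N$.

(i) The level $L$ equals $N$ or $2N$. If the twist is trivial on the
M\"uger center of $\B$, then $L=N$.

(ii) The entries of $S$ and $T$ generate the field $\Q(\zeta_L)$.

(iii) The dimensions of all objects of $\B$, and all entries of $S$,
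lie in $\Z[\zeta_{2N}]$.
\end{theorem}

\begin{proof}
Let $H$ be the kernel of $\rho_\B$. By (\ref{Tx}), and since
$\theta_{\bf 1}=1$, we have
\begin{equation}\label{unip}
u(x)\in H\iff x\in N\hZ.
\end{equation}
As $\ft^L\in H$, this shows that $N$ divides $L$. On the other hand,
$\hGa(eN)\subseteq H$ by Proposition \ref{group}(ii), so $L\le eN$.
This proves (i).

Let $m$ be a positive multiple of $N$. The group $H$ contains
$u(m\hZ)$ and $l(m\hZ)$. So by Proposition \ref{group}(i), it
contains $\hGa(m)$ if and only if it contains $h(a)$ for all units
$a\equiv1\pmod m$. By Proposition \ref{proj}(ii), this happens if and
only if the entries of $S$ lie in $\Q(\zeta_m)$. Now, the entries of
$T$ generate $\Q(\zeta_N)$. If $L=N$, this gives (ii). If $L=2N$, the
field in question lies in $\Q(\zeta_{2N})$ and strictly contains
$\Q(\zeta_N)$. Since $[\Q(\zeta_{2N}):\Q(\zeta_N)]\le2$, we again get
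(ii).

Finally, (iii) follows from (ii), since $d_X=S_{{\bf 1}X}$ and the
entries of $S$ are algebraic integers.
\end{proof}

As observed in \cite{Br}, the factor $2$ cannot be dropped. The
following standard family shows that it is needed for every even
$N\ge4$.

\begin{example}\label{su2}
Let $N$ be even, and let $\M$ be the modular category attached to
$\mathfrak{sl}_2$ at level $2N-2$. Its simple objects are $X_j$,
$1\le j\le 2N-1$, with
$$
d_j=\frac{\sin(\pi j/2N)}{\sin(\pi/2N)},\qquad
\theta_j=\zeta_{8N}^{\,j^2-1}.
$$
Let $\B$ be the subcategory spanned by the $X_j$ with $j$ odd. Its
twist has order $N$, since $8$ divides $j^2-1$ and
$\theta_3=\zeta_N$. We have $d_3=1+\zeta_{2N}+\zeta_{2N}^{-1}$. For
$N\ge4$ this number is moved by the automorphism
$\zeta_{2N}\mapsto-\zeta_{2N}$, which fixes $\Q(\zeta_N)$. Hence
$L=2N$.
\end{example}

\subsection{Two consequences.}
The theorem also controls Frobenius-Perron dimensions, and it admits
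a converse bounding $N$ in terms of $S$. For modular categories, a
converse of this kind is proved in \cite{DLN} by the same argument.

\begin{corollary}
(i) If the simple objects of the M\"uger center of $\B$ have positive
dimensions, then $\FPdim(X)\in\Z[\zeta_L]$ for all $X\in\B$.

(ii) If the entries of $S$ lie in $\Q(\zeta_m)$, then $N$ divides
$24em$.
\end{corollary}

\begin{proof}
(i) Since $S$ is injective on $U(\B)$, the characters $\varphi_Y$,
$Y\in\Irr(\B)$, embed the algebra $U(\B)$ in a product of copies of
$\mathbb C$. So every character of $K(\B)$ which does not vanish on
$R_\E$ is one of the $\varphi_Y$. By assumption, $\FPdim$ is such a
character. Its values on objects are algebraic integers, and they lie
in $\Q(\zeta_L)$ by Theorem \ref{main}(ii).

(ii) Let $a\equiv1\pmod m$ be a unit. Then $h(a)\in H$, so
$u(e(a^2-1))\in H$ by (\ref{conj}), and $e(a^2-1)\in N\hZ$ by
(\ref{unip}). It remains to choose $a_p$, for each prime $p$, so that
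$a_p^2-1$ divides $24m$ in $\Z_p$. If $p^k$ exactly divides $m$, with
$k\ge1$, take $a_p=1+p^k$. If $p\nmid m$, take $a_p=2$ for odd $p$,
and $a_2=3$.
\end{proof}

\section{Super-modular categories}

\subsection{Minimal modular extensions.}\label{mme}
A premodular category $\B$ is {\it super-modular} if its M\"uger
center $\E$ has exactly two simple objects ${\bf 1},f$, with $d_f=1$
and $\theta_f=-1$. Then $e=2$, $N$ is even, and $R_\E={\bf 1}+f$. A
{\it minimal modular extension} of $\B$ is a modular category $\M$
which contains $\B$ as a premodular subcategory and has dimension
$2\dim\B$. For the existence of such extensions in the pseudo-unitary
case, see \cite{JR}; we will not need it.

Let $\M$ be such an extension. Comparing dimensions, we see that
$\E'=\B$. Let us call a simple object $Y$ of $\M$ {\it odd} if
$Y\notin\B$. By (\ref{orth}), $\varphi_Y(f)$ equals $-1$ if $Y$ is
odd, and $1$ otherwise.

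Choose $\gamma$ with $\gamma^3=\xi$, and let $\rho$ be as in Theorem
\ref{dln}. By Proposition \ref{inv}, the subspace $U:=U(\B)$ of
$K(\M)$ is stable under $\hG_2$. The action of $\hG_2$ on $U$ lifts
$\rho_\B$, since it does so on the topological generators
$\fs,\ft^2$.

We reach the odd objects by moving $U$ to another sector, as in
\cite{BRWZ}. Put $W:=\rho(\fs\ft)U$. Since $T_\M U=({\bf 1}-f)K(\B)$,
all vectors in $W$ are combinations of odd objects. Moreover, $W$
contains the vector
\begin{equation}\label{full}
S_\M T_\M({\bf 1}+f)=S_\M({\bf 1}-f)=2\sum_{Y\text{ odd}}d_YY,
\end{equation}
in which every odd object occurs. Consequently, $T_\M^m$ acts on $W$
by a scalar $\lambda$ if and only if $\theta_Y^m=\lambda$ for all odd
$Y$. So we need to compute the action on $U$ of the elements
$$
v(m):=(\fs\ft)^{-1}u(m)(\fs\ft)=
\begin{pmatrix}1+m&m\\-m&1-m\end{pmatrix}.
$$

By (\ref{conj}), we have
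\begin{equation}\label{scal}
\rho(u(x))|_U=\gamma^{-x},\qquad \rho(l(x))|_U=\gamma^{x},
\qquad x\in N\hZ.
\end{equation}
For $m\in\hZ$, write $m=m'+m''$ according to the decomposition
$\hZ=\Z_2\times\prod_{p\ne2}\Z_p$. Let $m\in N\Z$, so that $m'$ and
$m''$ lie in $N\hZ$. The element $v(m'')$ is conjugate to $u(m'')$ by
the element of $\hG_2$ which equals $1$ at the prime $2$ and $\fs\ft$
at all odd primes. So it acts on $U$ by $\gamma^{-m''}$. Next,
$a:=1+m'$ is a unit, and (\ref{gauss}) gives
$v(m')=l(-m'/a)h(a)u(m'/a)$. Therefore
\begin{equation}\label{vm}
\rho(v(m))|_U=\gamma^{-m''-2m'/a}\,\rho(h(a))|_U.
\end{equation}
Since $T_\M^m=\gamma^m\rho(u(m))$, we arrive at the following
statement.

\begin{proposition}\label{crit}
Let $m\in N\Z$ and $a:=1+m'$. The number $\theta_Y^m$ is the same for
all odd $Y$ if and only if $h(a)$ acts on $U$ by a scalar $\lambda$.
In this case, $\theta_Y^m=\lambda\gamma^{m'(a-2)/a}$. \qed
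\end{proposition}

\subsection{The twists of odd objects.}

\begin{theorem}\label{odd}
Let $\B$ be a super-modular category with twist of order $N$ and
level $L$. Let $\M$ be a minimal modular extension of $\B$, with
central charge $\xi=e^{2\pi ic/8}$.

(i) One has $\xi^{8N}=1$, i.e., $Nc$ is an integer, and
$$
\theta_Y^{2N}=\xi^{2N(N-1)}\quad\text{for every odd }Y.
$$

(ii) The order of $T_\M$ is $8N$ if $Nc$ is odd, $4N$ if
$Nc\equiv2\pmod4$, and $N$ or $2N$ if $Nc\equiv0\pmod4$.

(iii) $L=N$ if and only if $\theta_Y^N$ is the same for all odd $Y$.
\end{theorem}

\begin{proof}
The first claim is obtained by the usual argument with Galois
symmetry (cf. \cite{DLN}, \cite{Sc}). Namely, by (\ref{conj}) and
(\ref{scal}), $\gamma^{N(a^2-1)}=1$ for every unit $a$. For the unit
with $a_2=3$ and $a_p=2$ for odd $p$, the element $a^2-1$ generates
the ideal $24\hZ$. Hence $\xi^{8N}=\gamma^{24N}=1$.

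Now put $x:=N'$ and $a:=1+2x$. Identity (\ref{key}) with $y=2$,
together with (\ref{scal}), gives
$$
\gamma^{-x}=\gamma^{-4x/a}\cdot\rho(h(a))|_U\cdot\gamma^{-x/a}.
$$
So $h(a)$ acts on $U$ by the scalar
$\gamma^{x(5-a)/a}=\gamma^{x(4-2x)/a}$. Applying Proposition
\ref{crit} with $m=2N$, we find that for odd $Y$,
$$
\theta_Y^{2N}=\gamma^{x(4-2x)/a+2x(2x-1)/a}=\eta^{(1+x)/a},
\qquad \eta:=\gamma^{2x}.
$$
Both $8N'$ and $6N''$ lie in $24N\hZ$. Hence $\eta^4=1$ and
$\xi^{2N}=\gamma^{6N'+6N''}=\eta^{-1}$. As $N$ is even, we have
$a\equiv1$ and $1+x\equiv 1-N$ modulo $4$. Thus
$\theta_Y^{2N}=\eta^{1-N}=\xi^{2N(N-1)}$, which proves (i).

Since $N-1$ is odd, (i) shows that $T_\M^{2N}$ has the same order as
the fourth root of unity $\xi^{2N}=i^{Nc}$. The order of $T_\M$ is a
multiple of $N$, so (ii) follows.

To prove (iii), choose $\sigma$ with $a_\sigma=1+N'$. This unit is
congruent to $1$ modulo $N$ but not modulo $2N$, so $\sigma$
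restricts to the generator of $\Gal(\Q(\zeta_{2N})/\Q(\zeta_N))$. By
Theorem \ref{main} and Proposition \ref{proj}(ii), $L=N$ if and only
if $h(a_\sigma)$ acts on $U$ by a scalar. It remains to apply
Proposition \ref{crit} with $m=N$.
\end{proof}

\begin{example}
In Example \ref{su2}, $\B$ is super-modular with $f=X_{2N-1}$, and
$\M$ is a minimal modular extension with $c=3-3/N$. So $Nc=3(N-1)$ is
odd, and the bound $8N$ is attained. The odd objects are the $X_j$
with $j$ even. For them $\theta_j^{2N}=i^{j^2-1}=-i$, in agreement
with $\xi^{2N(N-1)}=i^{3(N-1)^2}$. For $N\ge4$ we have
$\theta_4^N=-\theta_2^N$, in agreement with $L=2N$.
\end{example}

\subsection{The Frobenius-Schur exponent.}
The Frobenius-Schur exponent $\FSexp(\B)$ of a spherical fusion
category is the order of the twist of its Drinfeld center, and for a
modular category it equals $N$ \cite{NS1}. For a general premodular
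category it cannot be bounded in terms of $N$: for the category of
representations of a finite group, it is the exponent of the group,
while $N=1$. For super-modular categories, it is determined by $S$
and $T$ as follows. No minimal modular extension of $\B$ is assumed
to exist.

\begin{theorem}\label{fs}
If $\B$ is super-modular, then $\FSexp(\B)=L$. Thus $\FSexp(\B)=N$ if
all dimensions in $\B$ lie in $\Q(\zeta_N)$, and $\FSexp(\B)=2N$
otherwise.
\end{theorem}

\begin{proof}
Let $\M=\cZ(\B)$ and $\D=\E'$ be as in Subsection \ref{center}. The
category $\D$ is super-modular by Proposition \ref{inv}, and its
twist has order $N$ by (\ref{tw}). Also, $\M$ is a minimal modular
extension of $\D$ with $\xi=1$, and we take $\gamma=1$. By Theorem
\ref{odd}(ii), $\FSexp(\B)$ is $N$ or $2N$.

If $\FSexp(\B)=N$, then the entries of $s$ lie in $\Q(\zeta_N)$ by
Theorem \ref{dln}(i). Hence so do the entries of
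$S_\M=s/s_{{\bf 1}{\bf 1}}$, and $L=N$ by Theorem \ref{main}.

Conversely, suppose that $L=N$, and choose $\sigma$ with
$a_\sigma=1+N'$. Then $\sigma$ fixes all dimensions and twists of
$\B$, so by (\ref{bal}) it fixes $S_\B$ and $S_\oB$. By (\ref{pure}),
$\rho(h(a_\sigma))=\sigma(s)s^{-1}$ is the identity on the image of
$\mu$. This image contains ${\bf 1}+f=\frac12\mu(R_\E\ot R_\E)$. By
(\ref{vm}), applied to $\D\subseteq\M$, the element $v(N)$ fixes
${\bf 1}+f$. So $T_\M^N$ fixes the vector (\ref{full}), i.e.,
$\theta_Y^N=1$ for all simple $Y\notin\D$. Thus $\FSexp(\B)=N$.

The last assertion follows from (\ref{bal}) and Theorem
\ref{main}(ii).
\end{proof}

By the Cauchy theorem of \cite{BNRW}, if a spherical fusion category
has Frobenius-Schur exponent $n$, then its dimension and $n$ are
divisible by the same prime ideals of $\Z[\zeta_n]$. Since $N$ is
even, Theorem \ref{fs} turns this into a statement about the twist of
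$\B$ itself.

\begin{corollary}
For a super-modular category $\B$, the primes dividing the norm of
$\dim\B$ are exactly the primes dividing $N$. \qed
\end{corollary}

\end{document}
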